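\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{natbib,amsmath,amssymb,amsthm}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\IF}{\operatorname{IF}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Path Weights in Pairwise Markov Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an undirected graphical model, two variables are associated through the paths that join them. For concentration graphs the covariance is a sum of path weights, and Roverato and Castelo showed that each weight is a partial weight multiplied by an inflation factor. Conditioning on variables outside a path therefore preserves the sign of its weight and cannot increase its size. We extend this theorem to non-Gaussian pairwise Markov random fields on arbitrary graphs. The covariance is again a sum over paths, and for continuous variables each weight is the mean of a local weight, which is constant in the Gaussian case. If the interactions along a path are monotone, with arbitrary signs, then its local weight is a partial local weight times a positive inflation factor. The expected logarithm of this factor is at least the mutual information between the path and the conditioning variables. We show that the constant in this inequality is optimal, that the geometric mean cannot be replaced by a power mean of any other real order, and that monotonicity is necessary for signs to be preserved. We also show that the literal extension of the Gaussian theorem is false, whatever definition of path weight is used. An application bounds the covariances of totally positive distributions in terms of entropies.
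\end{abstract}

\section{Introduction}

Undirected graphical models describe a multivariate distribution by a network of direct interactions. Many of the models in use are not Gaussian. Examples are the auto-models of \citet{besag}, exponential family graphical models \citep{yang} and Gaussian copula models \citep{liu}. In these models the paths of the graph determine which variables can be associated, and it is natural to ask how much each path contributes.

For concentration graphs this question has a precise answer. \citet{jw} wrote the covariance of two variables as a sum of weights, one for each path between them. Following their study of single edges \citep{rc17}, \citet{rc20} proved that every such weight is the product of a partial weight and an inflation factor not smaller than one. Related factorizations are given by \citet{roverato} and, for path diagrams, by \citet{pena}; see also the path-sums of \citet{giscard}. The results for undirected graphs rest on the zeros of the inverse covariance matrix. Outside the Gaussian family, those zeros generally do not reflect the conditional independence graph. Expansions for non-Gaussian fields have been developed for other purposes. They include the random walk representation of \citet{bfs}, the self-avoiding walk tree of \citet{weitz} with its extensions \citep{nair,clv}, and the asymptotic path expansion of spin glass covariances by \citet{bsv}. To our knowledge, no counterpart of the factorization of Roverato and Castelo has been obtained from them.

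In this article we prove such a factorization for pairwise Markov random fields. We borrow from the self-avoiding walk constructions the idea of conditioning on one vertex at a time, and combine it with Hoeffding's covariance identity. This gives an exact decomposition of the covariance for continuous, discrete and mixed variables (Theorem~\ref{thm:dec}). Our main result, Theorem~\ref{thm:main}, factorizes the local weight of any path with continuous variables and monotone interactions, and bounds the inflation factor by a mutual information. It places no restriction on the graph, on the strength of the interactions or on their signs, and its Gaussian case is the theorem of \citet{rc20}. One might prefer a statement about the weights themselves to one about local weights. We show in Section~\ref{sec:opt} that no decomposition of the covariance can satisfy such a statement, and that the mean and the constant in our inequality are the right ones. We close with an application to totally positive distributions.

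\section{Background and notation}

\subsection{Pairwise Markov random fields}

Let $\G=(V,\E)$ be a finite undirected graph. For $A\subseteq V$ we write $\bar A=V\setminus A$, and $\G_A=(A,\E_A)$ for the induced subgraph. A path $\pi=\langle v_1,\dots,v_k\rangle$, $k\ge1$, is a sequence of distinct vertices in which consecutive vertices are adjacent. Its vertex set is $P$ and its edge set is $\E(\pi)$. The set of paths from $x$ to $y$ is $\Pi_{xy}$.

Each vertex carries an open interval $\X_v$ and a nonzero $\sigma$-finite measure $\nu_v$ on it, and $\X_A$ and $\nu_A$ denote the products over $A$. Each edge carries a potential $\psi_{uv}\in C^2(\X_u\times\X_v)$, with $\psi_{vu}(t,s)=\psi_{uv}(s,t)$. The random vector $X=X_V$ has distribution
\begin{equation}\label{eq:model}
\mathbb P(dt)\propto e^{\Psi(t)}\nu_V(dt),\qquad \Psi(t)=\sum_{\{u,v\}\in\E}\psi_{uv}(t_u,t_v).
\end{equation}
If $\G$ has no triangles, then by the Hammersley--Clifford theorem every positive $C^2$ density on $\X_V$ that is Markov with respect to $\G$ has this form. We call $v$ \emph{continuous} if $\nu_v$ has an almost everywhere positive Lebesgue density.

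To differentiate under the integral sign we assume throughout that, for every $S\subseteq V$ and every compact $C\subset\X_S$,
\begin{equation}\label{eq:R}
\int\sup_{t_S\in C}e^{\Psi(t)}\Big\{1+\sum_{v\notin S}|t_v|+\sum_{\substack{u\in S,\ v\notin S\\ \{u,v\}\in\E}}|\partial_1\psi_{uv}(t_u,t_v)|\Big\}^2\nu_{\bar S}(dt_{\bar S})<\infty .
\end{equation}
The conditional distribution given $X_S=t_S$ is then defined for every $t_S\in\X_S$ by normalizing $e^{\Psi}\nu_{\bar S}$. It is a model of the same kind on $\G_{\bar S}$, with the same edge potentials, and it satisfies (\ref{eq:R}).

Condition (\ref{eq:R}) holds for \emph{bounded} models, in which the intervals are bounded, the $\nu_v$ are finite and the potentials are $C^2$ up to the boundary. After interpolation of the potentials, these include all positive pairwise models with finitely many states. It also holds when all vertices are continuous and $\psi_{uv}=\theta_{uv}g_u(t_u)g_v(t_v)$, with $g_v\in C^2$ strictly increasing and with $X_v$ and $g_v(X_v)$ square integrable. Indeed, by Fubini's theorem the required conditional second moments are finite for a dense set of $t_S$. The image of $C$ under $(g_u)_{u\in S}$ lies in the convex hull of the images of finitely many such points, and convexity of the exponential bounds the supremum. This covers Gaussian distributions in particular.

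Put $\kappa_{uv}=-\partial_1\partial_2\psi_{uv}$. In the Gaussian case this function is constant and is an entry of the concentration matrix. An edge is \emph{monotone} if $\kappa_{uv}$ does not take both signs. Its sign is $+1$ if $\kappa_{uv}\le0$, and $-1$ otherwise. A path is monotone if its edges are, and its sign $\varepsilon(\pi)$ is the product of their signs. All the potentials $\theta_{uv}g_ug_v$ above are monotone.

\subsection{Path weights in concentration graphs}

Let $\Sigma$ be positive definite, and suppose that the off-diagonal entries $\kappa_{uv}$ of $\Sigma^{-1}$ vanish outside $\E$. \citet{jw} showed that
\begin{equation}\label{eq:jw}
\sigma_{xy}=\sum_{\pi\in\Pi_{xy}}\omega(\pi,\Sigma),\qquad \omega(\pi,\Sigma)=|\Sigma_{PP}|\prod_{\{u,v\}\in\E(\pi)}(-\kappa_{uv}).
\end{equation}
Write $\Sigma_{AA\cdot B}$ for the partial covariance matrix of $X_A$ given $X_B$. The result that we extend is the following.

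\begin{theorem}[\citealp{rc20}]\label{thm:rc}
Let $\pi$ be a path, $P\subseteq A\subseteq V$ and $B=\bar A$. Then
\[
\omega(\pi,\Sigma)=\omega(\pi,\Sigma_{AA\cdot B})\times\IF_P^B,\qquad \IF_P^B=|\Sigma_{PP}|/|\Sigma_{PP\cdot B}|\ge1 .
\]
In particular, the two weights have the same sign and $|\omega(\pi,\Sigma)|\ge|\omega(\pi,\Sigma_{AA\cdot B})|$.
\end{theorem}

\section{Local variances and inflation factors}

The determinant in (\ref{eq:jw}) is the product of the variances of the variables on the path, each conditional on its predecessors. This section studies the quantity that will replace these variances.

Let $Y$ take values in an open interval $\X$, let $Y'$ be an independent copy, and let $h(Y)$ be integrable. Put
\begin{equation}\label{eq:c}
c_h(t)=\cov\{h(Y),\one(Y>t)\}=E\big[\{h(Y')-h(Y)\}\one(Y\le t<Y')\big].
\end{equation}
Let $\bar c_h$ be the last expression with $|h(Y')-h(Y)|$ in place of the difference, so that $\bar c_h=|c_h|$ for monotone $h$. The next lemma is a form of Hoeffding's identity \citep[see][]{lehmann}.

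\begin{lemma}\label{lem:hoeff}
Let $m\in C^1(\X)$, and let $h(Y)$ and $m(Y)$ be square integrable. If $\int\bar c_h|m'|<\infty$, or if $h$ and $m$ are both monotone, then $\cov\{h(Y),m(Y)\}=\int c_h(t)m'(t)\,dt$.
\end{lemma}
\begin{proof}
The covariance equals $E[\{h(Y')-h(Y)\}\{m(Y')-m(Y)\}\one(Y<Y')]$. Write the second difference as $\int_Y^{Y'}m'$ and apply the theorem of Fubini or of Tonelli.
\end{proof}

Suppose now that $Y$ has an almost everywhere positive density $f$ and distribution function $F$, and define
\[
\tau_h(Y)=c_h(Y)/f(Y).
\]
When $h$ is the identity this is the Stein kernel of $Y$ \citep{stein,cp}. Its mean is then the variance of $Y$, and we regard it as a local variance. If $Y$ is normal with variance $\sigma^2$ and $h(t)=bt$, then $\tau_h(Y)=b\sigma^2$.

Let $h$ be continuous, nondecreasing and nonconstant. Then $c_h>0$ on $\X$ by (\ref{eq:c}), and
\begin{equation}\label{eq:L}
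L(u)=c_h\{F^{-1}(u)\}=\int_u^1\big[h\{F^{-1}(r)\}-Eh(Y)\big]\,dr
\end{equation}
is positive and concave on $(0,1)$. With $\ell_u(r)=\max\{ur,(u-1)r\}$, the loss function of quantile regression, we have
\begin{equation}\label{eq:loss}
L(u)=\min_{a\in\mathbb R}E\,\ell_u\{h(Y)-a\}.
\end{equation}
To see this, let $U=F(Y)$. Then $\ell_u\{h(Y)-a\}\ge\{h(Y)-a\}\{\one(U>u)-1+u\}$, with equality for $a=h\{F^{-1}(u)\}$, and the right-hand side has mean $L(u)$.

We write $\tau_h(Y\mid Z)$ and $L_Z$ for the same quantities computed in the conditional distribution of $Y$ given a random vector $Z$. Mutual information is denoted by $I(\cdot\,;\cdot)$ and may be infinite.

\begin{lemma}\label{lem:infl}
Let $h$ be continuous, monotone and nonconstant, with $h(Y)$ integrable. Suppose that the conditional distributions of $Y$ given $Z$ have almost everywhere positive densities on $\X$. Then $\Lambda=\tau_h(Y)/\tau_h(Y\mid Z)$ is almost surely positive and finite, $E(\log\Lambda)^-\le4$, and
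\[
E\log\Lambda=I(Y;Z)+D,\qquad D=\int_0^1E\log\frac{L(u)}{L_Z(u)}\,du\ \ge\ 0 .
\]
\end{lemma}
\begin{proof}
We may assume that $h$ is nondecreasing. Let $U=F(Y)$ and $U_Z=F(Y\mid Z)$. Both are uniform on $(0,1)$, and $U_Z$ is independent of $Z$. Since $\tau_h(Y)=L(U)/f(Y)$ and $\tau_h(Y\mid Z)=L_Z(U_Z)/f(Y\mid Z)$, the ratio $\Lambda$ is positive and finite, and
\[
\log\Lambda=\log\frac{f(Y\mid Z)}{f(Y)}+\log\frac{L(U)}{L(U_Z)}+\log\frac{L(U_Z)}{L_Z(U_Z)}=T_1+T_2+T_3 .
\]
We have $ET_1=I(Y;Z)$ and $ET_1^-\le Ee^{-T_1}=1$.

By concavity, $\min(u,1-u)\le L(u)/\max L\le1$. Hence $\log L$ is integrable on $(0,1)$, so that $ET_2=0$, and $ET_2^-\le1+\log2$.

Finally, (\ref{eq:loss}) gives $EL_Z(u)\le L(u)$, because in the conditional problem the constant $a$ may depend on $Z$. By the independence of $U_Z$ and $Z$,
\[
Ee^{-T_3}=\int_0^1\frac{EL_Z(u)}{L(u)}\,du\le1 .
\]
Thus $ET_3^-\le1$, and $D=ET_3\ge0$ by Jensen's inequality.
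\end{proof}

The ratio $L(u)/L_Z(u)$ compares the loss in predicting a quantile of $h(Y)$ without and with $Z$. It is a quantile analogue of the variance inflation factor $1/(1-R^2)$; compare the goodness-of-fit measure of \citet{km}.

\section{Covariance decomposition over $\G$}

Let $\pi=\langle v_1,\dots,v_k\rangle$ and $t=(t_1,\dots,t_k)\in\X_P$. Conditioning on $t_{<i}$ will mean conditioning on $X_{v_j}=t_j$ for all $j<i$. Put
\[
h_1(s)=s,\qquad h_i(s)=\partial_1\psi_{v_{i-1}v_i}(t_{i-1},s)\quad(2\le i\le k),
\]
and define the \emph{weight} of $\pi$ by
\begin{equation}\label{eq:weight}
\omega(\pi)=\int_{\X_P}\prod_{i=1}^kc_i(t)\,dt,\qquad c_i(t)=\cov\{h_i(X_{v_i}),\one(X_{v_i}>t_i)\mid t_{<i}\}.
\end{equation}
The integral is with respect to Lebesgue measure, also for discrete variables. The functions $\bar c_i$ are defined as after (\ref{eq:c}). Since $h_i'=-\kappa_{v_{i-1}v_i}(t_{i-1},\cdot)$, the integrand for a monotone path is everywhere zero or of sign $\varepsilon(\pi)$.

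\begin{theorem}\label{thm:dec}
Let $x,y\in V$. Suppose that either
\begin{enumerate}
\item[(a)] $\int\prod_i\bar c_i\,dt<\infty$ for every $\pi\in\Pi_{xy}$, or
\item[(b)] all paths in $\Pi_{xy}$ are monotone and have the same sign.
\end{enumerate}
Then the weights of these paths are finite and
\[
\cov(X_x,X_y)=\sum_{\pi\in\Pi_{xy}}\omega(\pi).
\]
\end{theorem}
\begin{proof}
Let $\rho=\langle x=v_1,\dots,v_i\rangle$ be a path with $y\notin\{v_1,\dots,v_{i-1}\}$, and put
\[
\Gamma(\rho;t_{<i})=\cov\{h_i(X_{v_i}),X_y\mid t_{<i}\}.
\]
We claim that
\begin{equation}\label{eq:claim}
\Gamma(\rho;t_{<i})=\sum_{\pi\in\Pi_{xy}\text{ beginning with }\rho}\ \int\prod_{j\ge i}c_j(t)\,dt_{\ge i}.
\end{equation}
In case (b) we claim this for all $t_{<i}$. In case (a) we claim it whenever the right-hand side is finite with $\bar c_j$ in place of $c_j$. The theorem is the case $\rho=\langle x\rangle$.

We use downward induction on $i$. If $v_i=y$, then (\ref{eq:claim}) is Lemma~\ref{lem:hoeff} with $m(s)=s$. Otherwise let $m(s)=E(X_y\mid t_{<i},X_{v_i}=s)$, so that
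\[
\Gamma(\rho;t_{<i})=\cov\{h_i(X_{v_i}),m(X_{v_i})\mid t_{<i}\}.
\]
By (\ref{eq:R}) with $S=\{v_1,\dots,v_i\}$, the function $m$ is $C^1$, and its derivative is the conditional covariance of $X_y$ and $\partial\Psi/\partial t_{v_i}$. Edges from $v_i$ to earlier vertices of $\rho$ contribute constants to the latter. Therefore
\begin{equation}\label{eq:deriv}
m'(s)=\sum_u\cov\{\partial_1\psi_{v_iu}(s,X_u),X_y\mid t_{<i},X_{v_i}=s\}=\sum_u\Gamma(\rho u;t_{<i},s),
\end{equation}
where $u$ runs over the neighbours of $v_i$ outside $\rho$, and $\rho u$ is $\rho$ extended by $u$.

If no path in $\Pi_{xy}$ begins with $\rho$, then $m'=0$ by induction and both sides of (\ref{eq:claim}) vanish. Suppose that some path does. In case (a), the induction hypothesis applies to (\ref{eq:deriv}) for almost every $s$ at which $\bar c_i>0$, and it gives $\int\bar c_i|m'|<\infty$. In case (b), $h_i$ is monotone and all the continuations of $\rho$ have the same sign, so $m$ is monotone by induction. In either case Lemma~\ref{lem:hoeff} gives $\Gamma(\rho;t_{<i})=\int c_i\,m'$, and substituting (\ref{eq:deriv}) proves (\ref{eq:claim}). In case (b) the terms have a common sign and a finite sum, so each is finite.
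\end{proof}

Condition (a) holds in every bounded model. For monotone paths it says only that the weights are finite.

Suppose now that the vertices of $\pi$ are continuous. Evaluating $h_i$ at $t_{i-1}=X_{v_{i-1}}$, we define the \emph{local weight} of $\pi$ as
\[
W(\pi)=\prod_{i=1}^k\tau_i,\qquad \tau_i=\tau_{h_i}(X_{v_i}\mid X_{v_1},\dots,X_{v_{i-1}}).
\]
This is the integrand of (\ref{eq:weight}) divided by the density of $X_P$. Hence $W(\pi)$ is a function of $X_P$ and
\[
\omega(\pi)=EW(\pi).
\]
In the Gaussian case $\tau_1=\sigma_{v_1v_1}$ and $\tau_i=-\kappa_{v_{i-1}v_i}\sigma_{v_iv_i\cdot\{v_1,\dots,v_{i-1}\}}$. Thus $W(\pi)$ is the constant $\omega(\pi,\Sigma)$, and Theorem~\ref{thm:dec} reduces to (\ref{eq:jw}). In general the local weights add up to a multivariate Stein kernel, which is a local version of the covariance matrix.

\begin{corollary}
In a bounded model with continuous vertices, let $T_{xy}=\sum_{\pi\in\Pi_{xy}}W(\pi)$. For every $g$ that is $C^1$ on the closure of $\X_V$,
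\[
\cov\{X_x,g(X)\}=\sum_{y\in V}E\{T_{xy}\,\partial_yg(X)\}.
\]
\end{corollary}
\begin{proof}
Repeat the induction over all paths $\rho$ starting at $x$, with $g(X)$ in place of $X_y$. Equation (\ref{eq:deriv}) acquires the additional term $E\{\partial_{v_i}g(X)\mid t_{<i},X_{v_i}=s\}$. The integral of this term against $c_1\cdots c_i$ is $E\{W(\rho)\partial_{v_i}g(X)\}$.
\end{proof}

\section{Factorization of path weights}

Let $P\subseteq A\subseteq V$ and $B=\bar A$. The preceding definitions apply to the conditional distribution of $X_A$ given $X_B$. They give a partial weight $\omega(\pi\mid X_B)$, which is the contribution of $\pi$ to $\cov(X_x,X_y\mid X_B)$, and a partial local weight
\[
W(\pi\mid B)=\prod_{i=1}^k\tau_i^B,\qquad \tau_i^B=\tau_{h_i}(X_{v_i}\mid X_{v_1},\dots,X_{v_{i-1}},X_B).
\]
These satisfy $E\{W(\pi\mid B)\mid X_B\}=\omega(\pi\mid X_B)$. For a monotone path we define the \emph{inflation factor} of $\pi$ on $B$ as
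\[
\IF_\pi^B=\prod_{i=1}^k\tau_i/\tau_i^B .
\]
On the event that $h_i$ is a constant function, both $\tau_i$ and $\tau_i^B$ vanish, and we compute their ratio with the identity in place of $h_i$. With the same convention, let $D_i\ge0$ be the mean of the quantity $D$ of Lemma~\ref{lem:infl}, computed for $Y=X_{v_i}$, $Z=X_B$ and $h=h_i$ conditionally on $X_{v_1},\dots,X_{v_{i-1}}$.

\begin{theorem}\label{thm:main}
Let $\pi$ be a monotone path with continuous vertices, and let $B\subseteq\bar P$.
\begin{enumerate}
\item[(i)] Almost surely $0<\IF_\pi^B<\infty$ and
\[
W(\pi)=W(\pi\mid B)\times\IF_\pi^B .
\]
The two local weights have the same sign, which is $\varepsilon(\pi)$ or zero. The same is true of $\omega(\pi)$ and $\omega(\pi\mid X_B)$.
\item[(ii)] The expectation of $\log\IF_\pi^B$ exists in $[0,\infty]$, and
\begin{equation}\label{eq:main}
E\log\IF_\pi^B=I(X_P;X_B)+\sum_{i=1}^kD_i\ \ge\ I(X_P;X_B).
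\end{equation}
\item[(iii)] The following are equivalent: $E\log\IF_\pi^B=0$; $\IF_\pi^B=1$ almost surely; $X_P$ and $X_B$ are independent.
\item[(iv)] If $B\subseteq B'\subseteq\bar P$, then $E\log\IF_\pi^{B'}\ge E\log\IF_\pi^B+I(X_P;X_{B'\setminus B}\mid X_B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditioning on $X_B$ does not change the potentials of the edges of $\pi$. Hence $\tau_i$ and $\tau_i^B$ are built from the same monotone function $h_i$. If it is constant, both vanish. Otherwise, by (\ref{eq:c}), both are nonzero and have the sign of the edge $\{v_{i-1},v_i\}$, or are positive when $i=1$. This proves the assertions of (i) about local weights. The distribution of $X_P$ and its conditional distributions given $X_B$ have the same null sets, so the assertion about $\omega$ follows by integration.

For (ii), fix $i$ and condition on $X_{v_1},\dots,X_{v_{i-1}}$. Then $h_i$ is a fixed continuous monotone function, and $h_i(X_{v_i})$ is integrable by (\ref{eq:R}). The conditional distributions of $X_{v_i}$ given $X_B$ have positive densities with respect to $\nu_{v_i}$. Thus Lemma~\ref{lem:infl} applies. Its bound on the negative part is uniform, so we may average over the conditioning variables and obtain
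\[
E\log(\tau_i/\tau_i^B)=I(X_{v_i};X_B\mid X_{v_1},\dots,X_{v_{i-1}})+D_i .
\]
Summing over $i$ and using the chain rule for mutual information gives (\ref{eq:main}).

If $E\log\IF_\pi^B=0$, then $I(X_P;X_B)=0$, so $X_P$ and $X_B$ are independent. Independence makes every ratio $\tau_i/\tau_i^B$ equal to one, and (iii) follows. Finally, $\IF_\pi^{B'}/\IF_\pi^B$ is the inflation factor of $\pi$ on $B'\setminus B$ in the conditional model given $X_B$. Applying (ii) in that model and averaging gives (iv).
\end{proof}

Beyond (\ref{eq:R}), nothing is assumed about the vertices and edges outside the path. They may be discrete or non-monotone, and the path may have chords. Write $M_q(Y)=(E|Y|^q)^{1/q}$ for $q\ne0$, and $M_0(Y)=\exp E\log|Y|$ for the geometric mean. When $\log|W(\pi\mid B)|$ is integrable, the theorem gives
\begin{equation}\label{eq:gm}
|\omega(\pi)|\ \ge\ M_0\{W(\pi)\}\ \ge\ e^{I(X_P;X_B)}\,M_0\{W(\pi\mid B)\}.
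\end{equation}
For a Gaussian distribution the three quantities in the factorization are the constants $\omega(\pi,\Sigma)$, $\omega(\pi,\Sigma_{AA\cdot B})$ and $\IF_P^B$. Since every positive definite matrix is a Gaussian covariance matrix, Theorem~\ref{thm:rc} is a special case.

When the potentials along the path are $\theta_{uv}t_ut_v$, the coefficients cancel from $\IF_\pi^B$, which is then a ratio of products of local variances. One Gaussian feature is not retained: the weight and the inflation factor are defined using the order in which the path is traversed. The lower bound in (\ref{eq:main}) depends only on the set $P$.

\section{Optimality of the factorization}\label{sec:opt}

\subsection{Comparison of the weights themselves}

The most direct extension of Theorem~\ref{thm:rc} would say that the weight of a path has the sign of its partial weights and is at least as large as some average of them. Consider the four-cycle formed by $\langle x,a,y\rangle$ and $\langle x,b,y\rangle$. Given $X_b$, only the first path remains, so under any definition its partial weight is $\cov(X_x,X_y\mid X_b)$, and similarly for the second path. If these conditional covariances are positive, the extension would require $\cov(X_x,X_y)$ to be at least the sum of their infima. The next theorem therefore excludes it for every definition of weight and every kind of average.

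\begin{theorem}\label{thm:nogo}
There is a bounded model on this four-cycle, with continuous vertices and positive edges, in which the two infima below are positive and
\[
\cov(X_x,X_y)<\inf_t\cov(X_x,X_y\mid X_b=t)+\inf_s\cov(X_x,X_y\mid X_a=s).
\]
\end{theorem}
\begin{proof}
All the intervals are $(-1,1)$. Let $\nu_a=\nu_b=\nu$ have density $|s|$, so that $s^2$ is uniform on $(0,1)$. Let $r(s)\in\mathbb R^2$ be the vector $(1,0)^\top$ rotated through $s^2$ full turns. Under $\nu$, the functions $s$, $r(s)$ and $sr(s)$ have mean zero, $s^2$ has mean $1/2$, and $rr^\top$ has mean $\mathrm{Id}/2$. By orthogonalization, choose a smooth $\mathbb R^2$-valued function $\gamma$, compactly supported in $(0,1)$, with
\[
\int z\gamma(z)\,dz=\int z^2\gamma(z)\,dz=0,\qquad \int z\gamma(z)\gamma(z)^\top dz=\mathrm{Id}.
\]
Put $\phi(z,s)=1+\eta zs+\eta^2\gamma(z)^\top r(s)$. Fix $\eta>0$ so small that $\phi>0$ and $\partial_1\partial_2\log\phi=\eta+O(\eta^2)>0$ on $[-1,1]^2$. Give all four edges the potential $\log\phi$, with the first argument at $x$ or $y$. Expanding the product gives
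\[
m(s,t):=\int_{-1}^1z\,\phi(z,s)\phi(z,t)\,dz=\tfrac23\eta(s+t)+\eta^4r(s)^\top r(t).
\]
Let $\alpha=2\eta^2/9$ and $\beta=\eta^8/2$. The variance of $m$ under $\nu\times\nu$ is $2\alpha+\beta$. For every fixed $t$, the variance of $m(\cdot,t)$ under $\nu$ is $\alpha+\beta$.

Let $\nu_x=\nu_y$ be the uniform distribution on $(-\epsilon^2,\epsilon^2)$ plus $\epsilon$ times Lebesgue measure. Since $\phi(0,s)=1$, we have, uniformly in $s$ and $t$,
\[
\int\phi(z,s)\phi(z,t)\,\nu_x(dz)=1+O(\epsilon),\qquad \int z\,\phi(z,s)\phi(z,t)\,\nu_x(dz)=\epsilon m(s,t)+O(\epsilon^2).
\]
Hence $(X_a,X_b)$ has density $1+O(\epsilon)$ with respect to $\nu\times\nu$. Given this pair, $X_x$ and $X_y$ are independent with common mean $\epsilon m+O(\epsilon^2)$. It follows that
\[
\cov(X_x,X_y)=\epsilon^2(2\alpha+\beta)+O(\epsilon^3),\qquad \cov(X_x,X_y\mid X_b=t)=\epsilon^2(\alpha+\beta)+O(\epsilon^3),
\]
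uniformly in $t$, and likewise given $X_a$. As $\beta>0$, any sufficiently small $\epsilon$ will do.
\end{proof}

\subsection{The choice of mean}

For local weights, the geometric mean in (\ref{eq:gm}) cannot be replaced by another power mean, even if the factor $e^{I(X_P;X_B)}$ is dropped.

\begin{proposition}
For every real $q\ne0$ there is a bounded model with positive edges, and a path $\pi$ with continuous vertices, such that $0<M_q\{W(\pi)\}<M_q\{W(\pi\mid\bar P)\}<\infty$.
\end{proposition}
\begin{proof}
Take $a=1$ if $q>0$, and $a=1/2-q$ if $q<0$. On $(-1,1)$ put $w=1-t^2$. For $b>0$, the mean of $w$ under the density proportional to $w^{b-1}$ is $\mu_b=2b/(2b+1)$. Let $f_0\propto w^{a-1}$, let $s(t)=3t+w-\mu_a$, which is increasing, and let $f_z=f_0(1+zs)$ for small $z$.

Denote the Stein kernel of $f_z$ by $\tau_{(z)}$, so that $\tau_{(0)}=w/(2a)$. By (\ref{eq:c}), $f_z\tau_{(z)}/(f_0\tau_{(0)})$ is a quadratic polynomial in $z$ whose coefficients are bounded in $t$. Hence the expansions below are uniform in $t$. The derivative of $\log\tau_{(z)}$ at $z=0$ is linear in $s$. The term $3t$ contributes an odd function, by symmetry. Since $\int_t^1r(1-r^2)^{b-1}dr=w^b/(2b)$, the term $w-\mu_a$ contributes
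\[
\Big(\frac{a}{a+1}w-\mu_a\Big)-(w-\mu_a)=-\frac{w}{a+1}.
\]
Let $C=\int f_0\tau_{(0)}^q$ and $G(z,t)=f_z(t)\tau_{(z)}(t)^q/C$. Then $G(0,\cdot)$ is the density proportional to $w^{a+q-1}$, and
\begin{align*}
\xi&:=\int s(t)G(0,t)\,dt=\mu_{a+q}-\mu_a=\frac{q\,\mu_{a+q}}{(2a+1)(a+q)},\\
\theta&:=\int\partial_zG(0,t)\,dt=\xi-\frac{q\,\mu_{a+q}}{a+1}.
\end{align*}
Our choice of $a$ gives $\theta<0$ in both cases. Hence $\theta(\theta-\xi)$ has the sign of $q$.

Let $Z=\pm\epsilon$ with equal probabilities and, given $Z$, let $X_1,\dots,X_k$ be independent with density $f_Z$. The potentials $\log\{1+zs(t)\}$ define positive edges. Given its predecessors, $X_i$ has density $f_{z_i}$, where
\[
z_i=E(Z\mid X_1,\dots,X_{i-1})=\epsilon^2\sum_{j<i}s(X_j)+O(\epsilon^4).
\]
Write $\int G(z,t)\,dt=1+\theta z+dz^2+O(z^3)$. For fixed $k$,
\begin{align*}
C^{-k}E\prod_i\tau_{(z_i)}(X_i)^q&=\int\prod_iG(z_i,t_i)\,dt=1+\tbinom k2\xi\theta\,\epsilon^2+O(\epsilon^3),\\
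C^{-k}E\prod_i\tau_{(Z)}(X_i)^q&=E\Big\{\int G(Z,t)\,dt\Big\}^k=1+\big\{\tbinom k2\theta^2+kd\big\}\epsilon^2+O(\epsilon^3).
\end{align*}
Choose $k$ large and then $\epsilon$ small. The second quantity minus the first then has the sign of $q$, so the second product of kernels has the larger mean $M_q$.

Finally, join $X_1,\dots,X_k$ into a path $\pi$ by potentials $\delta t_it_{i+1}$ with $\delta>0$. Every conditional density changes by a uniform factor $1+O(\delta)$, and by (\ref{eq:c}) so does every Stein kernel. The two local weights are $\delta^{k-1}$ times the two products of kernels, so the strict inequality persists for small $\delta$.
\end{proof}

\subsection{The constant and the monotonicity assumption}

For Gaussian distributions $\log\IF_P^B=2I(X_P;X_B)$. In general the best constant is one.

\begin{proposition}
For every $\lambda>1$ there is a bounded model on three vertices with positive edges, and a path $\pi$ with continuous vertices, such that $E\log\IF_\pi^{\bar P}<\lambda I(X_P;X_{\bar P})<\infty$.
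\end{proposition}
\begin{proof}
Let $Z=1/2$ with probability $2\epsilon$, and $Z=0$ otherwise. Given $Z=z$, let $X_x$ have density $1-z+znt^{n-1}$ on $(0,1)$, where $n\ge2$ is an integer. Its logarithm defines a positive edge for $z\in(-1/n,3/4)$. Given $Z$ and $X_x=s$, let $X_y$ have density proportional to $e^{st}$ on $(0,1)$. For $\pi=\langle x,y\rangle$ the second ratio in the inflation factor equals one, and $I(X_P;Z)=I(X_x;Z)\le\log2$. It suffices to make $D_1/I(X_x;Z)$ arbitrarily small.

Let $L_0$ be the function (\ref{eq:L}) for the uniform distribution, with $h$ the identity. By (\ref{eq:loss}), $L_z\ge(1-z)L_0$. The marginal density of $X_x$ is at least $1-\epsilon$, so its quantile function has Lipschitz constant at most $1/(1-\epsilon)$, and (\ref{eq:c}) gives $L\le L_0/(1-\epsilon)$. Hence, for all $n$,
\[
D_1\le-\log(1-\epsilon)+2\epsilon\log2 .
\]
The conditional probability of $\{X_x>1-n^{-1/2}\}$ given $Z=z$ tends to $z$ as $n\to\infty$. The data processing inequality therefore gives
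\[
\liminf_{n\to\infty}I(X_x;Z)\ge\epsilon\log(1/\epsilon)-2\epsilon\log2 .
\]
Choose $\epsilon$ small and then $n$ large.
\end{proof}

The preservation of signs characterizes monotone potentials. In the next statement $\langle x,y\rangle$ is the only path from $x$ to $y$, so its partial weight must be the conditional covariance.

\begin{proposition}
Let $\psi$ be a potential that is not monotone. There is a bounded model on the path $\langle a,x,y,b\rangle$ in which $\psi_{xy}$ is a restriction of $\psi$, the other edges are monotone, $x$ and $y$ are continuous, and $\cov(X_x,X_y\mid X_a,X_b)$ takes both signs with positive probability.
\end{proposition}
\begin{proof}
Choose compact rectangles $J_+\times K_+$ and $J_-\times K_-$ with nonempty interiors on which $\partial_1\partial_2\psi$ is positive and negative, respectively. Since these conditions are open, we can arrange that $J_+\cap J_-=K_+\cap K_-=\emptyset$. Restrict $\psi$ to a relatively compact open rectangle containing both. Let $\nu_x$ and $\nu_y$ be Lebesgue measure on $J_+\cup J_-$ and $K_+\cup K_-$.

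Let $X_a$ and $X_b$ take the values $\pm1$, with potentials $Nt_a\chi_x(t_x)$ and $Nt_b\chi_y(t_y)$. Here $\chi_x$ and $\chi_y$ are smooth, monotone, and equal to $\pm1$ on $J_\pm$ and $K_\pm$, respectively. As $N\to\infty$, the distribution of $(X_x,X_y)$ given $X_a=X_b=\pm1$ converges to the one with density proportional to $e^\psi$ on $J_\pm\times K_\pm$. By Theorem~\ref{thm:dec}, the two limiting covariances are strictly positive and strictly negative. Fix a large $N$. Adding a small multiple of Lebesgue measure to $\nu_x$ and $\nu_y$ makes these vertices continuous and keeps both signs.
\end{proof}

\section{Application to totally positive distributions}

A model whose edges are all positive is totally positive of order two. Its weights are nonnegative and Theorem~\ref{thm:dec}(b) applies, so lower bounds on weights give lower bounds on covariances.

\subsection{Lower bounds in terms of entropy}

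Let $f_P$ be the density of $X_P$, let $H(X_P)=-E\log f_P(X_P)$, and let $H_0$ be the entropy of the standard normal distribution. Put
\[
N(X_P)=\exp\{2H(X_P)-2|P|H_0\},\qquad \bar\kappa_{uv}=M_0\{\kappa_{uv}(X_u,X_v)\}.
\]
In the Gaussian case these are $|\Sigma_{PP}|$ and $|\kappa_{uv}|$. The one-dimensional entropy bound used below corresponds, through the moment maps in \citet{fathi}, to the reverse logarithmic Sobolev inequality of \citet{aksw}. We give a direct proof.

\begin{theorem}\label{thm:ent}
Let $\pi$ be a monotone path with continuous vertices. Suppose that $\log f_P(X_P)$ is integrable, and that so is $\log|\kappa_{uv}(X_u,X_v)|$ for each edge of $\pi$. Then
\[
|\omega(\pi)|\ \ge\ M_0\{W(\pi)\}\ \ge\ N(X_P)\prod_{\{u,v\}\in\E(\pi)}\bar\kappa_{uv}.
\]
If all edges are positive and these assumptions hold for every path in $\Pi_{xy}$, then
\[
\cov(X_x,X_y)\ \ge\ \sum_{\pi\in\Pi_{xy}}N(X_P)\prod_{\{u,v\}\in\E(\pi)}\bar\kappa_{uv}.
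\]
Gaussian distributions give equality throughout.
\end{theorem}
\begin{proof}
Let $S=\varphi\circ\Phi^{-1}$, where $\varphi$ and $\Phi$ are the standard normal density and distribution function. Then $\int_0^1(S')^2=1$ and $\int_0^1\log S=-H_0$. In the setting of (\ref{eq:L}), let $h$ be $C^1$ and centred, so that $c_h'=-hf$ almost everywhere. Integrating by parts, with $S$ and $S'$ evaluated at $F(t)$,
\[
\int_a^b\frac{h'S^2}{c_h}\,dt=\Big[\frac{hS^2}{c_h}\Big]_a^b+\int_a^b\Big\{(S')^2-\Big(S'+\frac{hS}{c_h}\Big)^2\Big\}f\,dt .
\]
Concavity of $L$ gives $|h|/c_h=|L'(u)|/L(u)\le1/\min(u,1-u)$ at $u=F(t)$. Also $S(u)^2/\min(u,1-u)\to0$ at both ends of $(0,1)$. The boundary terms thus vanish in the limit, and
\[
ER\le1,\qquad R=\frac{|h'(Y)|\,S\{F(Y)\}^2}{f(Y)^2\,|\tau_h(Y)|}.
\]
This conclusion is unaffected by adding a constant to $h$ or changing its sign.

Apply it to each $X_{v_i}$ given its predecessors, with $h=h_i$, and call the resulting variable $R_i$. The conditional densities multiply to $f_P$, so
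\[
\log|W(\pi)|=\sum_{\{u,v\}\in\E(\pi)}\log|\kappa_{uv}(X_u,X_v)|-2\log f_P(X_P)+2\sum_i\log S(U_i)-\sum_i\log R_i ,
\]
where the $U_i$ are uniform. Since $E\log R_i\le0$, taking expectations gives the bound on $M_0\{W(\pi)\}$. Jensen's inequality gives $|\omega(\pi)|=E|W(\pi)|\ge M_0\{W(\pi)\}$. The covariance bound follows from Theorem~\ref{thm:dec}, and the Gaussian equalities follow from (\ref{eq:jw}).
\end{proof}

When $I(X_P;X_B)$ is finite we have $N(X_P)=N(X_P\mid X_B)\,e^{2I(X_P;X_B)}$, where $N(X_P\mid X_B)$ is defined from the conditional entropy. The lower bound therefore factorizes exactly as in Theorem~\ref{thm:rc}, with a factor that depends on the path only through its vertex set.

\subsection{Binary variables}

Theorem~\ref{thm:main} does not cover paths through discrete vertices. For the totally positive Ising model we can prove a partial counterpart, for $B=\bar P$ only and with weights different from (\ref{eq:weight}). It shows that the example of Theorem~\ref{thm:nogo} has no binary analogue. The construction combines duplicate variables \citep{percus} with the classical high-temperature expansion.

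Let
\[
\mathbb P(s)=Z^{-1}\exp\Big(\sum_{\{u,v\}\in\E}\theta_{uv}s_us_v+\sum_{v\in V}b_vs_v\Big),\qquad s\in\{-1,1\}^V,
\]
with $\theta_{uv}\ge0$ and arbitrary $b_v$. For $C\subseteq V$, let $Z_C$ be the normalizing constant of the model on $\G_C$ with the same parameters, and let $Q_C$ be that with all parameters doubled. For $\eta\subseteq\E_C$, let $\partial\eta$ be its set of vertices of odd degree, and put
\[
r_C(\eta)=2^{|C|}\prod_{e\in\eta}\sinh2\theta_e\prod_{e\in\E_C\setminus\eta}\cosh2\theta_e .
\]
If $\partial\eta=\{x,y\}$ with $x\ne y$, then $\eta$ contains $n(\eta)\ge1$ paths from $x$ to $y$. For $\pi\in\Pi_{xy}$ define
\[
\omega^*(\pi)=\frac1{Z^2}\sum_{C\supseteq P}Q_{\bar C}\,a_C(\pi),\qquad a_C(\pi)=2\sum_{\substack{\E(\pi)\subseteq\eta\subseteq\E_C\\ \partial\eta=\{x,y\}}}\frac{r_C(\eta)}{n(\eta)} .
\]

\begin{proposition}
For $x\ne y$ we have $\cov(X_x,X_y)=\sum_{\pi\in\Pi_{xy}}\omega^*(\pi)$, and every $\pi\in\Pi_{xy}$ satisfies
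\[
\omega^*(\pi)\ge M_{1/2}\{\omega^*(\pi\mid X_{\bar P})\}.
\]
\end{proposition}
\begin{proof}
Take two independent copies of $X$ and let $C$ be the set on which they differ. In the sum of the two exponents, the terms $b_vs_v$ with $v\in C$ cancel, as do the edges between $C$ and $\bar C$. All other terms are doubled. Expanding $e^{2\theta s_us_v}=\cosh2\theta+s_us_v\sinh2\theta$ on $\E_C$ gives
\begin{equation}\label{eq:dup}
Z^2=\sum_CQ_{\bar C}\sum_{\partial\eta=\emptyset}r_C(\eta),\qquad Z^2\cov(X_x,X_y)=2\sum_{C\ni x,y}Q_{\bar C}\sum_{\partial\eta=\{x,y\}}r_C(\eta).
\end{equation}
The second identity is the stated decomposition.

In $a_C(\pi)$, keep only the sets $\eta$ with no edge between $P$ and $C\setminus P$. Since $\cosh\ge1$, we get $a_C(\pi)\ge a_P(\pi)\sum_{\partial\eta'=\emptyset}r_{C\setminus P}(\eta')$. The first identity of (\ref{eq:dup}), applied on $\G_{\bar P}$, then gives
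\[
\omega^*(\pi)\ge a_P(\pi)Z_{\bar P}^2/Z^2 .
\]
The conditional model given $X_{\bar P}$ is an Ising model on $\G_P$ with the same $\theta_{uv}$. If $Z(X_{\bar P})$ is its normalizing constant, then $\omega^*(\pi\mid X_{\bar P})=a_P(\pi)/Z(X_{\bar P})^2$. Since $E\{1/Z(X_{\bar P})\}=Z_{\bar P}/Z$, the inequality follows.
\end{proof}

We do not know whether binary models admit weights that satisfy this inequality for every conditioning set $B\subseteq\bar P$, or whether Theorem~\ref{thm:main} extends to interactions among three or more variables.

\begin{thebibliography}{99}\small

\bibitem[Artstein-Avidan et~al.(2012)]{aksw} Artstein-Avidan, S., B.~Klartag, C.~Sch\"utt and E.~Werner (2012). Functional affine-isoperimetry and an inverse logarithmic Sobolev inequality. \emph{J. Funct. Anal.} 262, 4181--4204.

\bibitem[Besag(1974)]{besag} Besag, J. (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. R. Statist. Soc. B} 36, 192--236.

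\bibitem[Brennecke et~al.(2024)]{bsv} Brennecke, C., A.~Schertzer and C.~Van Dam (2024). Spin covariance fluctuations in the SK model at high temperature. arXiv:2404.19122.

\bibitem[Brydges et~al.(1982)]{bfs} Brydges, D., J.~Fr\"ohlich and T.~Spencer (1982). The random walk representation of classical spin systems and correlation inequalities. \emph{Comm. Math. Phys.} 83, 123--150.

\bibitem[Cacoullos and Papathanasiou(1989)]{cp} Cacoullos, T. and V.~Papathanasiou (1989). Characterizations of distributions by variance bounds. \emph{Statist. Probab. Lett.} 7, 351--356.

\bibitem[Chen et~al.(2020)]{clv} Chen, Z., K.~Liu and E.~Vigoda (2020). Rapid mixing of Glauber dynamics up to uniqueness via contraction. In \emph{Proc. 61st IEEE Symposium on Foundations of Computer Science}.

\bibitem[Fathi(2019)]{fathi} Fathi, M. (2019). Stein kernels and moment maps. \emph{Ann. Probab.} 47, 2172--2185.

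\bibitem[Giscard et~al.(2016)]{giscard} Giscard, P.-L., Z.~Choo, S.~J. Thwaite and D.~Jaksch (2016). Exact inference on Gaussian graphical models of arbitrary topology using path-sums. \emph{J. Mach. Learn. Res.} 17. arXiv:1410.7165.

\bibitem[Jones and West(2005)]{jw} Jones, B. and M.~West (2005). Covariance decomposition in undirected Gaussian graphical models. \emph{Biometrika} 92, 779--786.

\bibitem[Koenker and Machado(1999)]{km} Koenker, R. and J.~A.~F. Machado (1999). Goodness of fit and related inference processes for quantile regression. \emph{J. Amer. Statist. Assoc.} 94, 1296--1310.

\bibitem[Lehmann(1966)]{lehmann} Lehmann, E.~L. (1966). Some concepts of dependence. \emph{Ann. Math. Statist.} 37, 1137--1153.

\bibitem[Liu et~al.(2009)]{liu} Liu, H., J.~Lafferty and L.~Wasserman (2009). The nonparanormal: semiparametric estimation of high dimensional undirected graphs. \emph{J. Mach. Learn. Res.} 10, 2295--2328.

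\bibitem[Nair and Tetali(2007)]{nair} Nair, C. and P.~Tetali (2007). The correlation decay (CD) tree and strong spatial mixing in multi-spin systems. arXiv:math/0701494.

\bibitem[Pe\~na(2020)]{pena} Pe\~na, J.~M. (2020). Factorization of the partial covariance in singly-connected path diagrams. arXiv:2002.05226.

\bibitem[Percus(1975)]{percus} Percus, J.~K. (1975). Correlation inequalities for Ising spin lattices. \emph{Comm. Math. Phys.} 40, 283--308.

\bibitem[Roverato(2021)]{roverato} Roverato, A. (2021). On the interpretation of inflated correlation path weights in concentration graphs. \emph{Stat. Methods Appl.} 30.

\bibitem[Roverato and Castelo(2017)]{rc17} Roverato, A. and R.~Castelo (2017). The networked partial correlation and its application to the analysis of genetic interactions. \emph{J. R. Statist. Soc. C} 66. arXiv:1510.02510.

\bibitem[Roverato and Castelo(2020)]{rc20} Roverato, A. and R.~Castelo (2020). Path weights in concentration graphs. \emph{Biometrika} 107, 705--722.

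\bibitem[Stein(1986)]{stein} Stein, C. (1986). \emph{Approximate Computation of Expectations}. Institute of Mathematical Statistics.

\bibitem[Weitz(2006)]{weitz} Weitz, D. (2006). Counting independent sets up to the tree threshold. In \emph{Proc. 38th ACM Symposium on Theory of Computing}, 140--149.

\bibitem[Yang et~al.(2015)]{yang} Yang, E., P.~Ravikumar, G.~I. Allen and Z.~Liu (2015). Graphical models via univariate exponential family distributions. \emph{J. Mach. Learn. Res.} 16, 3813--3847.

\end{thebibliography}
\end{document}
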